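# A short proof of the central limit theorem for random lattice zonotopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buffière and Marchal showed that the tangent points of a uniform random lattice zonotope have Gaussian fluctuations of order $n^{(d+2)/(2d+2)}$. We give a short self-contained proof. Its only arithmetic input is that $1/\gcd$ has a mean value on $\mathbb Z^d$ and that this value exceeds $1/2$. A pigeonhole argument then bounds the characteristic function on the whole torus at once, and dominated convergence finishes the proof. The argument covers arbitrary cones and gives convergence of all moments. We also deduce their planar theorem on convex lattice polygons, with corrections to its statement.

## 1. Statement and background

Let $d\ge2$. A *cone* is a convex set $C\subset\mathbb R^d$ with non-empty interior, invariant under positive dilations, whose closure contains no line. Let $C^*$ be the open set of vectors $a$ such that $a\cdot y>0$ on $\overline C\setminus\{0\}$.

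A *lattice zonotope in $C$* is a finite Minkowski sum $Z=\sum_i[0,x_i]$ with $x_i\in C\cap\mathbb Z^d$. Its *endpoint* is $\sum_i x_i$. It can be written as $\sum_v\omega_v[0,v]$, where $v$ runs over the primitive vectors of $C$. The multiplicities $\omega_v$ are unique, since the edges parallel to $v$ are translates of $[0,\omega_vv]$. As in [7], the *tangent point* with normal $u\in\mathbb R^d$ is
$$X_u=\sum_{i:\ x_i\in C_u}x_i,\qquad C_u=\{y\in C:u\cdot y\ge0\}.$$

Put
$$\kappa=\frac{\zeta(d+1)}{\zeta(d)},\qquad \sigma=n^{\frac{d+2}{2(d+1)}}.$$
Given $a\in C^*$, define
$$\nu(dy)=\kappa\,e^{-a\cdot y}\,\mathbf 1_C(y)\,dy,\qquad \Gamma(D)=\int_D yy^{\mathsf T}\,\nu(dy),\qquad \Gamma=\Gamma(C).$$
Write $p_A$ for the centred Gaussian density with covariance $A$. The symbols $\mathbf P$ and $\mathbf E$ refer to uniform distributions.

**Theorem 1.** *Let $k\in\operatorname{int}C$, and let $m_n\in\mathbb Z^d$ satisfy $m_n/n\to k$. There is a unique $a\in C^*$ with $\int y\,d\nu=k$. Let $Z$ be uniform among the lattice zonotopes in $C$ with endpoint $m_n$.*

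*(a) We have $\mathbf EX_u/n\to\int_{C_u}y\,d\nu$. Any finitely many of the vectors $(X_u-\mathbf EX_u)/\sigma$ converge jointly, in distribution and with all moments, to centred Gaussian vectors $\mathcal G_u$ with*
$$\operatorname{Cov}(\mathcal G_u,\mathcal G_v)=\Gamma(C_u\cap C_v)-\Gamma(C_u)\,\Gamma^{-1}\,\Gamma(C_v).\tag{1}$$

*(b) If $u\neq0$ and $u^\perp$ meets the interior of $C$, then $\mathcal G_u$ has the positive definite covariance $\Sigma_u=(\Gamma(C_u)^{-1}+\Gamma(C_{-u})^{-1})^{-1}$. Hence*
$$\big(n^{\frac{d+2}{d+1}}\,\Sigma_u\big)^{-1/2}(X_u-\mathbf EX_u)\ \Longrightarrow\ \mathcal N(0,I_d).$$
*Moreover, $\sigma^d\,\mathbf P(X_u=x)=p_{\Sigma_u}((x-\mathbf EX_u)/\sigma)+o(1)$, uniformly in $x\in\mathbb Z^d$.*

The main theorem of Buffière and Marchal [7, Theorem 1] is the central limit theorem in (b) for $C=[0,\infty)^d$ and $m_n=(n,\dots,n)$. In that case $a=\kappa^{1/(d+1)}(1,\dots,1)$, and for subcones $D$,
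$$\Gamma(D)=\kappa^{-1/(d+1)}\int_D yy^{\mathsf T}e^{-(y_1+\dots+y_d)}\,dy .$$
The condition on $u$ in (b) is necessary, since otherwise (1) gives $\mathcal G_u=0$. The normalisation printed in [7] contains slips, listed in Section 4.

### Previous work

The limit shape is due to Bárány [1], Sinai [14] and Vershik [15] in the plane, and to Bárány, Bureaux and Lund [2] in all dimensions. Sinai also sketched planar Gaussian limit theorems. Bogachev and Zarbaliev [6] proved the planar local limit theorem in full, and used information on the zeros of $\zeta$ to centre it. Bodini and Buffière [5] count the zonotopes inscribed in a cube by Mellin transforms and a multivariate saddle-point method, and prove a central limit theorem for their graph diameter.

The only earlier proof I know for tangent points in dimension $d$ is that of [7]. It has five steps:

1. import from [2] an estimate, with error term, for sums over primitive vectors;
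2. estimate moments of geometric variables and a Lyapunov ratio;
3. bound the characteristic function outside an ellipsoid, using specially constructed arithmetic progressions of primitive vectors;
4. invoke the local limit criterion of [8];
5. apply the resulting theorem in every cell of a hyperplane arrangement and recombine the cells.

### What is new

The contribution is the proof in Section 2, which uses no lemma from these papers.

* One pigeonhole inequality (Lemma 3) controls all frequencies. It replaces steps 3 and 4, and it makes error terms in the lattice sums unnecessary.
* In Poisson form, the model has an explicit exponential transform. This replaces step 2.
* An orthogonal projection of the test function replaces step 5.

We keep a real exponent in the transform, which gives convergence of moments at no extra cost. In particular, this justifies centring at the true mean $\mathbf EX_u$.

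Several ingredients are classical. The model is Sinai's [14], and its Poisson form is the one used to sample multisets [10]. Conditioning by partial Fourier inversion goes back to Bartlett [3]; see also [11, 12]. We match the mean endpoint exactly, as in [9]. Comparing a weight with its own translate is in the spirit of Bernoulli part extraction [13].

## 2. Proof of Theorem 1

Throughout, $|\cdot|$ is the maximum norm on vectors and $n$ is large. The positive constants $c,K$ do not depend on $n$ and may change from line to line. Put
$$L=n^{1/(d+1)},\qquad \varepsilon=L^{-d/2},\qquad\text{so that }\ \sigma=L/\varepsilon .$$
Until Section 2.5, $a$ is any point of $C^*$ and $a_n\to a$ is any sequence. Fix $\gamma>0$ such that $a_n\cdot y\ge2\gamma|y|$ on $C$ for large $n$.

### 2.1 The Poisson model

Let $\Lambda=(C\cap\mathbb Z^d)\setminus\{0\}$ and $w(x)=1/\gcd(x)$. Take independent Poisson variables $N_x$, $x\in\Lambda$, with the summable means
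$$\lambda_x=w(x)\,e^{-a_n\cdot x/L}.$$
We write $\mathbb P,\mathbb E$ for this model. The zonotope $Z=\sum_xN_x[0,x]$ has endpoint $S=\sum_xN_xx$.

A primitive vector $v$ has multiplicity $\omega_v=\sum_{j\ge1}jN_{jv}$. With $q=e^{-a_n\cdot v/L}$,
$$\mathbb E\,z^{\omega_v}=\exp\sum_{j\ge1}\frac{q^j(z^j-1)}j=\frac{1-q}{1-qz}\qquad(0\le z\le1).$$
So the $\omega_v$ are independent geometric variables, and each zonotope with endpoint $m$ has probability proportional to $e^{-a_n\cdot m/L}$. Therefore, *given $S=m$, the zonotope $Z$ is uniform.*

### 2.2 The mean value of $1/\gcd$

Write $\nu(F)=\int F\,d\nu$ and $\nu_n(F)=L^{-d}\sum_x\lambda_xF(x/L)$.

**Lemma 2.** *If $F:C\to\mathbb C$ is continuous almost everywhere and $|F(y)|\le Ke^{\gamma|y|}$, then $\nu_n(F)\to\nu(F)$.*

*Proof.* Let $\eta$ be the multiplicative function with $\eta(p^i)=p^{-i}-p^{1-i}$ on prime powers. Then $|\eta|\le1$ and $\sum_{j\mid r}\eta(j)=1/r$. Multiplying Dirichlet series gives $\sum_j\eta(j)j^{-d}=\kappa$.

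Put $F_n(y)=F(y)e^{-a_n\cdot y}$ on $C$, and $F_n=0$ elsewhere. Substituting $w(x)=\sum_{j\mid\gcd(x)}\eta(j)$ gives
$$\nu_n(F)=\sum_{j\ge1}\frac{\eta(j)}{j^d}\,R_n(j/L),\qquad R_n(\delta)=\delta^d\sum_{x\in\mathbb Z^d\setminus\{0\}}F_n(\delta x).$$
Here $R_n(\delta)$ is the integral of the step function equal to $F_n(\delta x)$ on the cube of side $\delta$ centred at $\delta x$. On that cube $|y|\le2\delta|x|$, so the step function is bounded by $Ke^{-\gamma|y|/2}$ for every $\delta>0$.

Thus the $R_n(j/L)$ are uniformly bounded. For fixed $j$, they tend to $\int_CFe^{-a\cdot y}dy$ by dominated convergence. Dominated convergence in $j$ finishes the proof. ∎

### 2.3 The pigeonhole bound

**Lemma 3.** *There is a cube $U\subset\operatorname{int}C$ such that*
$$\sum_{x\in\Lambda\cap LU}\lambda_x\Big(1-\cos\frac{s\cdot x}\sigma\Big)\ge c|s|\qquad\text{whenever }1\le|s|\le\pi\sigma.$$

*Proof.* Choose $U=y_0+[0,2]^d\subset\operatorname{int}C$, and put $t=s/\sigma$. Since $\lambda_x\ge c\,w(x)$ on $LU$, it suffices to bound from below
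$$\psi=\sum_{x\in\Lambda\cap LU}w(x)(1-\cos t\cdot x).$$

The box $J=\mathbb Z^d\cap L(y_0+[0,1]^d)$ has $(1+o(1))L^d$ points. Lemma 2, applied with $a_n\equiv a$ and $F=e^{a\cdot y}\mathbf 1_{y_0+[0,1]^d}$, gives $\sum_Jw=(\kappa+o(1))L^d$. Note that $\kappa>1/\zeta(2)>3/5$.

Let $e$ be a coordinate vector with $|t\cdot e|=|t|$, and let $h$ be an integer with $1\le h\le L/10$. The shifted box $J+he$ lies in $LU$ and misses at most $(\frac1{10}+o(1))L^d$ points of $J$. Since $0\le w\le1$,
$$\sum_{x\in J}\min\{w(x),w(x+he)\}\ \ge\ \sum_{x\in J}\big(w(x)+w(x+he)-1\big)\ \ge\ \Big(2\kappa-\frac{11}{10}-o(1)\Big)L^d\ \ge\ \frac{L^d}{10}.$$

Now use $1-\cos(\alpha-\beta)\le2(1-\cos\alpha)+2(1-\cos\beta)$ with $\alpha=t\cdot(x+he)$ and $\beta=t\cdot x$. Multiplying by $\min\{w(x),w(x+he)\}$ and summing over $J$ gives
$$4\psi\ge\frac{L^d}{10}\big(1-\cos(h|t|)\big).$$
Take $h=\lfloor\min(L/10,\pi/|t|)\rfloor$. This integer is at least $1$, hence at least half the minimum. Since $1-\cos\theta\ge2\theta^2/\pi^2$ on $[0,\pi]$, we obtain
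$$\psi\ge c\,L^d\min(L^2|t|^2,1)=c\min(|s|^2,L^d).$$
Finally, $|s|^2\ge|s|$, and $L^d\ge\sigma\ge|s|/\pi$ because $d\ge2$. ∎

### 2.4 One Fourier integral

Call $f:C\to\mathbb C$ *admissible* if it is continuous almost everywhere and $|f(y)|\le K|y|$. Define
$$Y(f)=\varepsilon\sum_x(N_x-\lambda_x)f(x/L).$$
For the linear form $\ell_s(y)=s\cdot y$ we have $Y(\ell_s)=s\cdot(S-\mathbb ES)/\sigma$.

For admissible $f$, the exponential formula for Poisson variables gives
$$\mathbb E\,e^{Y(f)}=\exp\Big(\varepsilon^{-2}\,\nu_n\big(e^{\varepsilon f}-1-\varepsilon f\big)\Big)\longrightarrow e^{\nu(f^2)/2}.\tag{2}$$
Indeed, the exponent differs from $\nu_n(f^2)/2$ by at most $\varepsilon\,\nu_n(|f|^3e^{\varepsilon|f|})\le K\varepsilon\,\nu_n(e^{\gamma|y|})$, and Lemma 2 applies.

**Proposition 4.** *Let $f$ be real, admissible and orthogonal in $L^2(\nu)$ to all linear forms. Then, uniformly in $m\in\mathbb Z^d$,*
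$$\sigma^d\,\mathbb E\big[e^{Y(f)}\mathbf 1_{S=m}\big]=e^{\nu(f^2)/2}\;p_\Gamma\Big(\frac{m-\mathbb ES}\sigma\Big)+o(1).$$

*Proof.* Put $\varphi_n(s)=\mathbb E\,e^{Y(f+i\ell_s)}$ and $z=(m-\mathbb ES)/\sigma$. Since
$$\mathbf 1_{S=m}=(2\pi\sigma)^{-d}\int_{|s|\le\pi\sigma}e^{is\cdot(S-m)/\sigma}\,ds,$$
the left side of the claim equals
$$(2\pi)^{-d}\int_{|s|\le\pi\sigma}\varphi_n(s)\,e^{-is\cdot z}\,ds.$$
By (2) and orthogonality, $\varphi_n(s)\to e^{\nu(f^2)/2}e^{-s\cdot\Gamma s/2}$ for each $s$. Taking the modulus in the exact formula in (2) gives
$$|\varphi_n(s)|=\varphi_n(0)\exp\Big(-\sum_x\lambda_x\,e^{\varepsilon f(x/L)}\Big(1-\cos\frac{s\cdot x}\sigma\Big)\Big).$$
Every term of the sum is non-negative, and $e^{\varepsilon f}\ge\frac12$ on $U$. By Lemma 3, $|\varphi_n(s)|\le Ke^{-c|s|}$ on the whole domain of integration.

So $\varphi_n\mathbf 1_{|s|\le\pi\sigma}$ converges in $L^1(\mathbb R^d)$. Its Fourier transform therefore converges uniformly in $z$, which is the claim. ∎

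### 2.5 Conclusion

**Choice of $a_n$.** We arrange that $\mathbb ES=m_n$ exactly. On $C^*$ consider
$$\Phi(b)=\kappa\int_Ce^{-b\cdot y}dy+b\cdot k,\qquad \Phi_n(b)=L^{-d}\sum_xw(x)e^{-b\cdot x/L}+\frac{b\cdot m_n}n .$$
The function $\Phi$ is strictly convex. It tends to infinity as $|b|\to\infty$, because $k\in\operatorname{int}C$ gives $b\cdot k\ge c|b|$. By Fatou's lemma it also tends to infinity at each boundary point $b_0$ of $C^*$, since $C$ contains a half-infinite solid cylinder whose axis is orthogonal to $b_0$. So $\Phi$ has a unique critical point $a$, its minimum. The equation $\nabla\Phi(a)=0$ reads $\int y\,d\nu=k$.

Lemma 2 with $F=1$ says that $\Phi_n(b_n)\to\Phi(b)$ whenever $b_n\to b\in C^*$. In other words, $\Phi_n\to\Phi$ locally uniformly. Let $a_n$ minimise $\Phi_n$ on a fixed closed ball in $C^*$ centred at $a$. Then $a_n\to a$, so for large $n$,
$$0=\nabla\Phi_n(a_n)=(m_n-\mathbb ES)/n.$$

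**Proof of (a).** Let $f$ be real and admissible. Write $f=f^\circ+\ell$, where $\ell$ is the orthogonal projection of $f$ onto the linear forms in $L^2(\nu)$. On the event $S=m_n$ we have $Y(\ell)=0$. Apply Proposition 4 to $f^\circ$ and to $0$, and divide:
$$\mathbb E\big[e^{Y(f)}\mid S=m_n\big]\longrightarrow e^{\nu((f^\circ)^2)/2},\qquad \nu\big((f^\circ)^2\big)=\nu(f^2)-\nu(fy)^{\mathsf T}\,\Gamma^{-1}\,\nu(fy).\tag{3}$$

Take $f(y)=\sum_j(\theta_j\cdot y)\mathbf 1_{C_{u_j}}(y)$, with arbitrary $\theta_j\in\mathbb R^d$. Then
$$Y(f)=\sum_j\theta_j\cdot(X_{u_j}-\mathbb EX_{u_j})/\sigma.$$
So (3) says that, under the uniform law, the joint moment generating function of the vectors $(X_{u_j}-\mathbb EX_{u_j})/\sigma$ converges everywhere to that of the centred Gaussian family (1). This implies convergence in distribution and of all moments.

The first moments give $\mathbf EX_u-\mathbb EX_u=o(\sigma)$, so we may centre at $\mathbf EX_u$. Also $\mathbb EX_u/n=\nu_n(y\mathbf 1_{C_u})\to\int_{C_u}y\,d\nu$.

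**Proof of (b).** The matrices $A=\Gamma(C_u)$ and $A'=\Gamma(C_{-u})$ are positive definite and sum to $\Gamma$. Hence $A-A\Gamma^{-1}A=A\Gamma^{-1}A'=\Sigma_u$, which gives the central limit theorem.

For the local statement, note that $X_u$ and $S-X_u$ are independent under $\mathbb P$. Apply Proposition 4 with $f=0$ to the cones $C_u$, $C\setminus C_u$ and $C$. With $z=(x-\mathbb EX_u)/\sigma$, we get, uniformly in $x$,
$$\sigma^d\,\mathbf P(X_u=x)=\frac{p_A(z)\,p_{A'}(-z)}{p_\Gamma(0)}+o(1)=p_{\Sigma_u}(z)+o(1).$$
Replacing $\mathbb EX_u$ by $\mathbf EX_u$ changes $z$ by $o(1)$. This proves Theorem 1. ∎

## 3. The planar theorems

The functional results of [7] also follow from Proposition 4. This section is not needed for Theorem 1.

Let $d=2$, so that $L=n^{1/3}$ and $\sigma=n^{2/3}$. Choose $a_n$ as in Section 2.5 for the closed quadrant and the endpoint $(n,n)$. Since $\Phi_n$ is symmetric and strictly convex, $a_n=(\alpha_n,\alpha_n)$, and $\alpha_n\to\kappa^{1/3}$.

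We keep this $a_n$ and let $C$ be either the closed quadrant or the half-open quadrant $\{y_1>0,\ y_2\ge0\}$. The vertical axis contributes $O(L)$ to $\mathbb ES$, so $\mathbb ES=(n,n)+o(\sigma)$ in both cases.

### 3.1 Convex chains

Ordering the generators by slope identifies zonotopes in $C$ with convex lattice chains. Let $C^t=\{y\in C:y_2\le t(y_1+y_2)\}$, and put
$$S(t)=\sum_{x\in \Lambda\cap C^t}N_xx,\qquad W_n(t)=\frac{S(t)-\mathbb ES(t)}\sigma\qquad(0\le t\le1).$$
Thus $S(t)$ is the last point of the chain with tangent direction $(1-t,t)$. The substitution $y=R(1-\tau,\tau)$ gives
$$G(t):=\Gamma(C^t)=6\kappa^{-1/3}\int_0^t\begin{pmatrix}(1-\tau)^2&\tau(1-\tau)\\ \tau(1-\tau)&\tau^2\end{pmatrix}d\tau,\qquad \Gamma=\kappa^{-1/3}\begin{pmatrix}2&1\\1&2\end{pmatrix},$$
and therefore
$$M(t):=G(t)\Gamma^{-1}=\begin{pmatrix}t(2t^2-5t+4)&-2t(1-t)^2\\ 2t^2(1-t)&t^2(2t-1)\end{pmatrix}.$$
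Let $W$ be the continuous centred Gaussian process with independent increments and $\operatorname{Cov}W(t)=G(t)$. Its bridge is $B(t)=W(t)-M(t)W(1)$.

**Theorem 5.** *Suppose $(m_n-(n,n))/\sigma\to z$. Given $S=m_n$, the process $W_n$ converges in distribution to $B+Mz$ in the Skorokhod space $D[0,1]$. Its conditional mean converges uniformly to $Mz$.*

*Proof.* We have $\theta\cdot(W_n(t)-M(t)W_n(1))=Y(f)$ for
$$f(y)=\theta\cdot\big(y\mathbf 1_{C^t}(y)-M(t)y\big).$$
This $f$ is orthogonal to the linear forms, since $G(t)=M(t)\Gamma$. Also $W_n(1)\to z$ on the conditioning event. Proposition 4, applied to sums of such functions and to $0$, gives convergence of the finite-dimensional distributions and of their means.

For an interval $I=[t_0,t_1]$ contained in $[0,\frac12]$ or in $[\frac12,1]$, put $\Delta_I=\sup_{t\in I}|W_n(t)-W_n(t_0)|$. Without conditioning, $W_n$ is a martingale. For real admissible $f$ we have $\mathbb EY(f)^4=3\nu_n(f^2)^2+\varepsilon^2\nu_n(f^4)$. Doob's inequality and Lemma 2 therefore give
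$$\limsup_n\mathbb E\Delta_I^4\le K(t_1-t_0)^2,\tag{4}$$
with $K$ independent of $I$.

The variable $\Delta_I$ depends only on the generators in one of the cones $C^{1/2}$ and $C\setminus C^{1/2}$. By Proposition 4, the sum of the generators in the other cone takes each value with probability at most $K\sigma^{-2}$, while $\mathbb P(S=m_n)\ge c\sigma^{-2}$. Hence $\mathbb E[\Delta_I^4\mid S=m_n]\le K\,\mathbb E\Delta_I^4$, and (4) also holds conditionally.

Cut $[0,1]$ into $2j$ equal intervals. Then $\limsup_n\mathbb E[\max_I\Delta_I^4\mid S=m_n]\le K/j$. Letting $j\to\infty$ verifies the modulus-of-continuity criterion for tightness [4, §§7, 13]. It also makes the convergence of the means uniform. ∎

### 3.2 Polygons

Let $P$ be a uniform convex lattice polygon in $[-n,n]^2$, and let $\rho$ be the rotation by $\pi/2$. For $i\in\mathbb Z/4\mathbb Z$, write the leftmost of the lowest points of $\rho^{-i}P$ as $(r_i,g_i-n)$.

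The points $A_i=\rho^i(r_i,g_i-n)$ are the southern, eastern, northern and western extreme points of $P$. The number $g_i\ge0$ is the distance from $A_i$ to the corresponding side of the square, and $r_i$ is its displacement along that side. Let $X(t)$ be the last point of the arc from $A_0$ to $A_1$ with tangent direction $(1-t,t)$.

**Theorem 6.**

*(i) The vectors $g/n^{1/3}$ are tight. In particular, $g/\sigma\to0$ in probability.*

*(ii) The vector $r/\sigma$ converges in distribution to the Gaussian law with density proportional to*
$$\prod_ip_\Gamma(-\xi_i,\xi_{i+1})\ \propto\ \exp\Big(-\frac{\kappa^{1/3}}3\sum_i\big(2\xi_i^2+\xi_i\xi_{i+1}\big)\Big).$$

*(iii) Fix $\xi_0,\xi_1\in\mathbb R$. Given $r_0=\lfloor\xi_0\sigma\rfloor$ and $r_1=\lfloor\xi_1\sigma\rfloor$,*
$$\frac{X(t)-\mathbf EX(t)}\sigma\ \Longrightarrow\ \binom{\xi_0}0+M(t)\binom{-\xi_0}{\xi_1}+B(t)\qquad\text{in }D[0,1],$$
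*where $\mathbf EX(t)$ is the unconditional mean.*

The middle term in (iii) is exactly the cubic drift of [7, Theorem 2].

*Proof.* We count points and segments as polygons. There are $O(n^4)$ of them and at least $cn^6$ triangles, so they have probability $O(n^{-2})$. This is negligible, also in (iii), where we shall see that the conditioning event has probability of order $\sigma^{-2}$.

*A product model.* As in [1], cut $P$ into four arcs. After rotation by $\rho^{-i}$, the arc from $A_i$ to $A_{i+1}$ is a chain in the half-open quadrant with total displacement
$$v_i=(n-r_i-g_{i+1},\ n+r_{i+1}-g_i).$$
Conversely, any $g\in\mathbb Z_{\ge0}^4$, any $r\in\mathbb Z^4$ and any four chains with these displacements form exactly one polygon in the square. The eight coordinates of the $v_i$ sum to $8n-2\sum_i g_i$.

Take four independent Poisson chains with endpoints $S_0,\dots,S_3$, and an independent vector $g$ with law $\pi_n(g)\propto e^{-2\alpha_n\sum_ig_i/L}$. Define $r$ by the equations $v_0=S_0$ and $v_2=S_2$. On the event
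$$\mathcal F=\{S_1=v_1,\ S_3=v_3\}$$
we obtain a polygon. The exponential weights cancel, so given $\mathcal F$ this polygon is uniform.

Put $q(m)=\sigma^2\,\mathbb P(S=m)$. By Proposition 4, uniformly in $m$,
$$q(m)=p_\Gamma\big((m-(n,n))/\sigma\big)+o(1).\tag{5}$$
For the uniform polygon, the joint law of $g$ and chains $0$ and $2$ is thus the product law reweighted by $H/\mathbb EH$, where $H=q(v_1)q(v_3)$ is bounded.

*Parts (i) and (ii).* Under the product law, $g/L$ is tight. By (2), $r/\sigma$ converges to the law with density $p_\Gamma(-\xi_0,\xi_1)\,p_\Gamma(-\xi_2,\xi_3)$. By (5),
$$H-p_\Gamma(-r_1/\sigma,r_2/\sigma)\,p_\Gamma(-r_3/\sigma,r_0/\sigma)\longrightarrow0\quad\text{in probability}.\tag{6}$$
So $\mathbb EH$ has a positive limit, and (i) and (ii) follow.

*The centring.* Let $S(t)$ and $W_n$ refer to chain $0$, and put
$$V_n(t)=\frac{X(t)-(0,-n)-\mathbb ES(t)}\sigma=\frac{(r_0,g_0)}\sigma+W_n(t).$$
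Under the product law, $(V_n(t),r/\sigma)$ is bounded in $L^2$ and converges to a centred Gaussian vector. The limiting weight in (6) is even. Hence $\mathbf EV_n(t)=\mathbb E[V_n(t)H]/\mathbb EH\to0$. The convergence is uniform in $t$, by (4) and the boundedness of $H$. It therefore suffices to prove (iii) for $V_n$.

*Part (iii).* In the product model, the probability of $\mathcal F$ together with the prescribed $r_0,r_1$ and a given $g$ is
$$\pi_n(g)\,\sigma^{-8}\sum_{r_2,r_3}\ \prod_{i=0}^3q(v_i).$$
This is at most $K\sigma^{-6}\pi_n(g)$, because $q$ is bounded and $\sum_{r_2,r_3}q(v_2)=\sigma^2$. If $|g|\le\sigma$, it is at least $c\sigma^{-6}\pi_n(g)$: keep the terms with $|r_2|,|r_3|\le\sigma$ and use (5).

Since $\mathbb P(\mathcal F)=\sigma^{-4}\,\mathbb EH$, the conditioning event in (iii) has probability of order $\sigma^{-2}$. The same two bounds show that the conditional law of $g$ is at most $K\pi_n$. So $|g|\le\sqrt n$ with conditional probability tending to $1$.

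Given any such $g$, chain $0$ is uniform with endpoint $(n,n)+\sigma(-\xi_0,\xi_1)+O(\sqrt n)$. Theorem 5 holds along every sequence of such endpoints, hence uniformly over them. This proves (iii). ∎

## 4. Differences from the statements printed in [7]

**Zonotopes.** Theorem 1 of [7] is printed with $n^{-(d+2)/(d+1)}$ in place of $n^{(d+2)/(d+1)}$, and with the unconditioned matrix $\Gamma(C_u)$ in place of $\Sigma_u$. Proposition 4 of [7], from which it is deduced, has the scaling and the one-point covariance formula used here. That proposition describes the joint limit through independent pieces, but fixing the endpoint makes the pieces dependent. The joint covariance is (1).

When $\Gamma(D)$ is written as an integral over a cap, the factor $(d+1)!$ in [7] should be $(d+2)!$. The explicit planar covariance in Section 4 of [7] agrees with ours.

**Polygons.** The quadratic form in Theorem 2(ii) of [7] should be replaced by the one in Theorem 6(ii). In part (iii), we read the conditioning as fixing the integers $r_0,r_1$, and we parametrise the arc from south to east.

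In [7] the bridge is written as $Q(t)\beta_t$, with $\beta$ a standard planar Brownian bridge and $Q(t)$ nonsingular. This is correct for each fixed $t\in(0,1)$, with
$$Q(t)=\Big(\frac{\operatorname{Cov}B(t)}{t(1-t)}\Big)^{1/2}.$$
It cannot hold as an identity of processes. As $\delta\downarrow0$, the matrix $\delta^{-1}\operatorname{Cov}(B(t)\mid B(t-\delta))$ tends to $G'(t)$, which has rank one. For $Q\beta$ the corresponding limit is $Q(t)Q(t)^{\mathsf T}$, which has rank two.
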